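\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathptmx}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
{\Large\bfseries A short proof of the Auslander--Reiten conjecture\\[3pt]
for quantum complete intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xia recently showed that a finite-dimensional module over a quantum complete
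intersection is projective if it has no self-extensions in degrees one and two.
We give a short proof, for all fields and all parameters, that uses only linear
algebra and the Yoneda description of Ext. Each generator of the algebra gives
an explicit two-fold extension of the module by a twist of itself. The
hypotheses make these extensions trivial, and projectivity follows by adjoining
the generators one at a time. When the generators have square zero, as in the
Liu--Schulz algebras, the same argument needs only the hypothesis in degree one.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 16E30; Secondary 16E05, 16G10.
\par\smallskip
\noindent\textbf{Keywords.}
Quantum complete intersection; Auslander--Reiten conjecture; rigid module;
Yoneda extension.

\section{Introduction}

An Artin algebra \(A\) satisfies the Auslander--Reiten conjecture (ARC)
\cite{AR75} if the only finitely generated modules \(M\) with
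\[
 \Ext_A^i(M,M\oplus A)=0\quad\text{for all }i>0
\]
are the projective ones. The self-injective case is Tachikawa's second
conjecture (TC2) \cite{Tachikawa73}. Counterexamples to both conjectures have
recently been announced \cite{OAI26}, so it is of interest to see why they hold
for particular classes of algebras.

For commutative complete intersections, ARC follows from a criterion of Avramov
and Buchweitz: a finitely generated module with no self-extensions in some
positive even degree has finite projective dimension
\cite[Theorem 4.2]{AB00}. In the quantum setting with root of unity parameters,
Bergh \cite{Bergh09} proved Ext-symmetry for graded modules, and Ferraro, Moore
and Pollitz \cite{FMP} proved the generalized Auslander--Reiten conjecture for
color modules. Arbitrary parameters and modules were treated by Xia
\cite{Xia26}.

Let \(k\) be a field, let \(a_1,\ldots,a_c\geq2\) be integers, and let
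\(q_{ij}\in k^\times\) for \(1\leq i<j\leq c\). The associated quantum complete
intersection is
\begin{equation}\label{eq:QCI}
 A=k\langle x_1,\ldots,x_c\rangle\big/
 \bigl(x_i^{a_i}\ (1\leq i\leq c),\ \ x_ix_j-q_{ij}x_jx_i\ (i<j)\bigr).
\end{equation}
The purpose of this note is to give an elementary proof of Xia's theorem.

\begin{theoremA}[Xia \cite{Xia26}]
Let \(A\) be the algebra \eqref{eq:QCI}, with \(k\), the \(a_i\) and the
\(q_{ij}\) arbitrary. A finite-dimensional left \(A\)-module \(M\) with
\(\Ext_A^1(M,M)=0\) and \(\Ext_A^2(M,M)=0\) is projective.
\end{theoremA}

The proof in \cite{Xia26}, the only one we know of, is a reduction to the
commutative case. It grades \(M\) by the theorem of Amiot and Oppermann
\cite{AO13}, applies a Zhang twist \cite{Zhang96}, and compares the Ext groups
over the old and new algebras. After \(c-1\) such rounds it invokes the
Avramov--Buchweitz criterion. We use none of these results. Instead, we write
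down for each generator \(x_j\) an exact sequence
\[
 0\longrightarrow M'\longrightarrow L'\longrightarrow L
 \longrightarrow M\longrightarrow0,
\]
where \(L\) is an induced module and the primes denote a rescaling of the
generators. Vanishing of \(\Ext^1\) gives \(M'\simeq M\), and vanishing of
\(\Ext^2\) then makes the sequence trivial. If \(M\) is projective over the
subalgebra generated by \(x_1,\ldots,x_{j-1}\), then \(L\) and \(L'\) are
projective over the one generated by \(x_1,\ldots,x_j\), and triviality forces
the same for \(M\). The commutative case is proved along with all the others.

The ingredients have precedents. The idea of using \(\Ext^1_A(M,M)=0\) to make
\(M\) invariant under rescaling is taken from \cite[Proposition 3.2]{Xia26},
where the invariance is deduced from gradability. It is also a well-known
consequence of Voigt's lemma that rigid modules have open orbits (see
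\cite{Gabriel75}, and compare \cite{HS01,AO13}); we prove it directly by a rank
count. The exact sequence comes from the standard twisted periodic resolution
of a monogenic extension (see \cite{FGG08}), and its class plays the role of the
cohomology operators of \cite{Eisenbud80,FMP}. The analogous sequence for a
subgroup of index \(p\) appears in the usual proof of Chouinard's theorem
\cite[Section 5.2]{Benson91}. Our contribution is the observation that
restricting these sequences along a chain of subalgebras proves Theorem~A.

Section~\ref{sec:prelim} sets up notation and three routine lemmas.
Section~\ref{sec:twists} proves the invariance and constructs the sequence.
Section~\ref{sec:main} contains the induction, a sharper result for the
Liu--Schulz algebras, and an example.

\medskip\noindent\textbf{Conventions.}
Throughout, \(A\) is the algebra \eqref{eq:QCI}, and ``module'' means
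finite-dimensional left module. Maps are written on the left of their
arguments. We put \(q_{ii}=1\) and \(q_{ji}=q_{ij}^{-1}\), so that
\(x_ix_j=q_{ij}x_jx_i\) for all \(i,j\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum complete intersections}

The ordered monomials are a basis of the skew polynomial ring in
\(x_1,\ldots,x_c\), and those with \(\alpha_i\geq a_i\) for some \(i\), where
\(\alpha_i\) is the exponent of \(x_i\), span the ideal generated by the
\(x_i^{a_i}\). So the monomials \(x_1^{\alpha_1}\cdots x_c^{\alpha_c}\) with
\(0\leq\alpha_i<a_i\) are a basis of \(A\). Reordering the factors changes them
only by nonzero scalars. We use the subalgebras
\[
 A_j=\langle x_1,\ldots,x_j\rangle,\qquad B_j=\langle x_i: i\neq j\rangle,
\]
where \(A_0=k\) and \(A_c=A\). The powers \(1,x_j,\ldots,x_j^{a_j-1}\) are a
basis both of \(A\) as a right \(B_j\)-module and of \(A_j\) as a right
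\(A_{j-1}\)-module.

Let \(T=(k^\times)^c\), a group with identity \(\one=(1,\ldots,1)\). Each
\(\lambda\in T\) defines an automorphism \(x_i\mapsto\lambda_ix_i\) of \(A\).
The \emph{twist} \(M_\lambda\) of a module \(M\) is the vector space \(M\) with
\(x_i\) acting as \(\lambda_ix_i\). Twisting preserves isomorphisms, and
\((M_\lambda)_\mu=M_{\lambda\mu}\).

\begin{lemma}\label{lem:induced}
Let \(M\) be an \(A\)-module, \(1\leq j\leq c\) and \(\lambda\in T\).
\begin{itemize}
\item[\textup{(1)}] \(M_\lambda\) is projective over \(A_j\) if and only if
\(M\) is.
\item[\textup{(2)}] If \(M\) is projective over \(A_{j-1}\), then
\(A\otimes_{B_j}M\) is projective over \(A_j\).
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds because \(x_i\mapsto\lambda_ix_i\) restricts to an automorphism
of \(A_j\). For (2), the natural \(A_j\)-linear map
\(A_j\otimes_{A_{j-1}}M\to A\otimes_{B_j}M\) is bijective, since both sides are
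\(\bigoplus_{s=0}^{a_j-1}x_j^s\otimes M\).
\end{proof}

\subsection{Homological facts and scalar extension}

\begin{lemma}\label{lem:yoneda}
Let \(0\to N\to P_1\to P_0\to M\to0\) be an exact sequence of modules over an
algebra \(R\), with \(P_0\) and \(P_1\) projective. If its class in
\(\Ext_R^2(M,N)\) is zero, then \(N\) is projective.
\end{lemma}

\begin{proof}
The group \(\Ext_R^2(M,N)\) is the cokernel of
\(\Hom_R(P_1,N)\to\Hom_R(N,N)\), and the class of the sequence is represented,
up to sign, by \(\id_N\). If the class is zero, then \(N\to P_1\) splits.
\end{proof}

\begin{lemma}\label{lem:field}
For an \(A\)-module \(M\), neither the vanishing of \(\Ext_A^n(M,M)\) nor the
projectivity of \(M\) is affected by extending the field \(k\).
\end{lemma}

\begin{proof}
Computing with a finitely generated free resolution shows that
\(\Ext_A^n(M,N)\) commutes with field extension. Since \(A\) is local with
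residue field \(k\), the module \(M\) is projective exactly when
\(\Ext_A^1(M,k)=0\).
\end{proof}

\section{Twists and two-fold extensions}\label{sec:twists}

The first proposition is the only place where the proof of Theorem~A uses the
hypothesis on \(\Ext^1\).

\begin{proposition}\label{prop:invariance}
If \(k\) is infinite and \(\Ext_A^1(M,M)=0\), then \(M_\lambda\simeq M\) for
all \(\lambda\in T\).
\end{proposition}

\begin{proof}
Take a finitely generated free resolution of \(M\) that starts with the
multiplication map \(A\otimes_kM\to M\). Applying \(\Hom_A(-,M_\lambda)\) gives
a complex beginning with
\[
 \End_k(M)\xrightarrow{\ d_\lambda\ }M^{n_1}\xrightarrow{\ e_\lambda\ }M^{n_2},
 \qquad \ker d_\lambda=\Hom_A(M,M_\lambda).
\]
The three vector spaces do not depend on \(\lambda\), and the matrix entries of
\(d_\lambda\) and \(e_\lambda\) are polynomials in \(\lambda\). By hypothesis,
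\(\ker e_\one=\im d_\one\).

We say that a statement holds \emph{near} \(\one\) if, for some polynomial
\(g\) with \(g(\one)\neq0\), it holds whenever \(g(\lambda)\neq0\). Nonzero
minors stay nonzero near \(\one\), so near \(\one\) we have
\[
 \rank d_\one\leq\rank d_\lambda\leq\dim\ker e_\lambda
 \leq\dim\ker e_\one=\rank d_\one.
\]
Thus \(d_\lambda\) has constant rank \(r\) near \(\one\). Choose an
\(r\times r\) minor of \(d_\lambda\) that is nonzero at \(\one\). Near
\(\one\), its \(r\) rows alone define \(\ker d_\lambda\). Give the unknowns
outside its columns the values they have for \(\id_M\), and solve for the other
\(r\) by Cramer's rule. This produces \(f_\lambda\in\Hom_A(M,M_\lambda)\) with
\(f_\one=\id_M\), whose entries are rational functions of \(\lambda\) defined
at \(\one\). Hence \(\det f_\lambda\neq0\) near \(\one\). So there is a nonzero
polynomial \(g\) such that \(M_\lambda\simeq M\) whenever \(g(\lambda)\neq0\).

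Now let \(\lambda\in T\) be arbitrary. As \(k\) is infinite, some \(\mu\in T\)
satisfies \(g(\mu)g(\mu\lambda)\neq0\). Then
\(M_\lambda\simeq(M_\mu)_\lambda=M_{\mu\lambda}\simeq M\).
\end{proof}

The second proposition holds for every module over every field.

\begin{proposition}\label{prop:sequence}
Let \(M\) be an \(A\)-module and fix \(j\). Put \(x=x_j\), \(a=a_j\),
\(\rho=(q_{1j},\ldots,q_{cj})\in T\) and \(L=A\otimes_{B_j}M\). There is an
exact sequence of \(A\)-modules
\begin{equation}\label{eq:sequence}
 0\longrightarrow M_{\rho^a}\xrightarrow{\ \nu\ }L_\rho
 \xrightarrow{\ \partial\ }L\xrightarrow{\ \varepsilon\ }M\longrightarrow0,
\end{equation}
where \(\varepsilon\) is multiplication and
\[
 \partial(x^s\otimes m)=x^{s+1}\otimes m-x^s\otimes xm,
 \qquad
 \nu(m)=\sum_{s=0}^{a-1}x^s\otimes x^{a-1-s}m.
\]
\end{proposition}

\begin{proof}
As \(L=\bigoplus_{s=0}^{a-1}x^s\otimes M\), the formulas define \(k\)-linear
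maps. Both commute with \(x\) (for \(\nu\), use \(x^a=0\)), and \(\rho_j=1\).
For \(i\neq j\) we have \(x_i\in B_j\) and \(x_ix=\rho_ixx_i\), so that
\(x_i(x^s\otimes x^tm)=\rho_i^{s+t}\,x^s\otimes x^tx_im\). It follows that, for
the untwisted actions,
\[
 x_i\,\partial(z)=\rho_i\,\partial(x_iz),\qquad
 x_i\,\nu(m)=\rho_i^{a-1}\nu(x_im)\qquad(z\in L,\ m\in M).
\]
These identities say that the maps in \eqref{eq:sequence} are \(A\)-linear.

Clearly \(\nu\) is injective, \(\varepsilon\) is surjective and
\(\varepsilon\partial=0\). For \(z=\sum_{s=0}^{a-1}x^s\otimes m_s\), with
\(m_{-1}=0\), we have
\[
 \partial(z)=\sum_{s=0}^{a-1}x^s\otimes(m_{s-1}-xm_s).
\]
This vanishes if and only if \(m_s=x^{a-1-s}m_{a-1}\) for \(0\leq s<a\), that
is, \(z=\nu(m_{a-1})\). So \(\ker\partial=\im\nu\). Finally,
\(\dim\im\partial=\dim L-\dim M=\dim\ker\varepsilon\).
\end{proof}

\section{The main theorem and applications}\label{sec:main}

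\subsection{Proof of the main theorem and its consequences}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:field} we may assume that \(k\) is infinite. We show by
induction on \(j\) that \(M\) is projective over \(A_j\). This is clear for
\(A_0=k\), and the case \(j=c\) is the theorem.

Suppose that \(M\) is projective over \(A_{j-1}\), and consider the sequence
\eqref{eq:sequence} for \(x_j\). By Proposition~\ref{prop:invariance}, its
Yoneda class lies in
\[
 \Ext_A^2(M,M_{\rho^a})\simeq\Ext_A^2(M,M)=0.
\]
Restriction is an exact functor, so the sequence also has class zero over
\(A_j\). Its middle terms are projective over \(A_j\) by
Lemma~\ref{lem:induced}. By Lemma~\ref{lem:yoneda}, \(M_{\rho^a}\) is
projective over \(A_j\), and hence so is \(M\).
\end{proof}

\begin{corollary}[Xia \cite{Xia26}]
ARC and TC2 hold for the algebra \eqref{eq:QCI}.
\end{corollary}

\begin{proof}
The hypothesis of either conjecture includes that of Theorem~A.
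\end{proof}

When \(a_j=2\), the sequence \eqref{eq:sequence} can be replaced by a short
exact one. This sharpens \cite[Corollary 4.4]{Xia26}, which assumes vanishing
in both degrees.

\begin{corollary}\label{cor:exterior}
If \(a_1=\cdots=a_c=2\), then every \(A\)-module \(M\) with
\(\Ext_A^1(M,M)=0\) is projective. This applies in particular to the
Liu--Schulz algebras \cite{LS94}
\[
 k\langle x,y,z\rangle/(x^2,y^2,z^2,\ yx+qxy,\ zy+qyz,\ xz+qzx),
 \qquad q\in k^\times.
\]
\end{corollary}

\begin{proof}
Again we may assume that \(k\) is infinite. Fix \(j\), and let \(\mu\in T\) be
given by \(\mu_j=-1\) and \(\mu_i=q_{ij}\) for \(i\neq j\). The map
\(\iota(m)=x_j\otimes m-1\otimes x_jm\) satisfies
\(x_i\iota(m)=\mu_i\iota(x_im)\) for all \(i\), and gives an exact sequence
\[
 0\longrightarrow M_\mu\xrightarrow{\ \iota\ }A\otimes_{B_j}M
 \xrightarrow{\ \varepsilon\ }M\longrightarrow0.
\]
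It splits, because \(M_\mu\simeq M\) by Proposition~\ref{prop:invariance}. So
\(M\) is a direct summand of \(A\otimes_{B_j}M\) for every \(j\), and
Lemma~\ref{lem:induced}(2) shows inductively that \(M\) is projective over each
\(A_j\).
\end{proof}

\subsection{A two-generator calculation}

The following example, which goes back to Schulz \cite{Schulz86}, shows that
the twist in \eqref{eq:sequence} matters and that the hypothesis on \(\Ext^1\)
cannot be dropped. Let \(c=2\), \(a_1=a_2=2\) and \(q=q_{12}\neq\pm1\). For
\(t\in k^\times\), let \(N(t)\) have basis \(u,v\), with
\[
 x_1u=tv,\qquad x_2u=v,\qquad x_1v=x_2v=0.
\]
These modules are non-projective and pairwise non-isomorphic, and
\(N(t)_\lambda\simeq N(t\lambda_1/\lambda_2)\). The module \(M=N(1)\) is free
of rank one over \(A_1\). For \(j=2\) we have \(\rho=(q,1)\), and
\eqref{eq:sequence} becomes
\[
 0\longrightarrow N(q^2)\longrightarrow A\longrightarrow A
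 \longrightarrow N(1)\longrightarrow0.
\]
Its class is nonzero by Lemma~\ref{lem:yoneda}, but it is not a self-extension
of \(M\). In fact, right multiplication by the elements
\(w_n=x_1-(-q)^nx_2\), \(n\geq0\), gives a free resolution of \(M\), so
\(\Ext_A^n(M,M)=\ker(w_n|_M)/w_{n-1}M\) for \(n\geq1\). Since \(w_nv=0\) and
\(w_nu=(1-(-q)^n)v\), we find
\[
 \Ext_A^1(M,M)\simeq k,\qquad \Ext_A^2(M,M)=0.
\]

\begin{thebibliography}{99}
\bibitem{AO13} C.~Amiot and S.~Oppermann, The image of the derived category in
the cluster category, \emph{Int. Math. Res. Not.} (2013), 733--760.

\bibitem{AR75} M.~Auslander and I.~Reiten, On a generalized version of the
Nakayama conjecture, \emph{Proc. Amer. Math. Soc.} 52 (1975), 69--74.

\bibitem{AB00} L.~L. Avramov and R.-O. Buchweitz, Support varieties and
cohomology over complete intersections, \emph{Invent. Math.} 142 (2000),
285--318.

\bibitem{Benson91} D.~J. Benson, \emph{Representations and Cohomology II},
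Cambridge University Press, 1991.

\bibitem{Bergh09} P.~A. Bergh, Ext-symmetry over quantum complete
intersections, \emph{Arch. Math.} 92 (2009), 566--573.

\bibitem{Eisenbud80} D.~Eisenbud, Homological algebra on a complete
intersection, with an application to group representations,
\emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem{FGG08} M.~Farinati, J.~A. Guccione and J.~J. Guccione, The cohomology
of monogenic extensions in the noncommutative setting, arXiv:math/0702390.

\bibitem{FMP} L.~Ferraro, W.~F. Moore and J.~Pollitz, Support varieties over
skew complete intersections via derived braided Hochschild cohomology,
arXiv:2101.12287.

\bibitem{Gabriel75} P.~Gabriel, Finite representation type is open, in
\emph{Representations of Algebras}, Lecture Notes in Math. 488, Springer, 1975,
132--155.

\bibitem{HS01} B.~Huisgen-Zimmermann and M.~Saor\'{\i}n, Geometry of chain
complexes and outer automorphisms under derived equivalence,
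\emph{Trans. Amer. Math. Soc.} 353 (2001), 4757--4777.

\bibitem{LS94} S.~Liu and R.~Schulz, The existence of bounded infinite
DTr-orbits, \emph{Proc. Amer. Math. Soc.} 122 (1994), 1003--1005.

\bibitem{OAI26} OpenAI, \emph{An explicit counterexample to the
Auslander--Reiten conjecture} and \emph{A counterexample to Tachikawa's second
conjecture}, preprints, September 2026, \texttt{github.com/openai/math}.

\bibitem{Schulz86} R.~Schulz, Boundedness and periodicity of modules over QF
rings, \emph{J. Algebra} 101 (1986), 450--469.

\bibitem{Tachikawa73} H.~Tachikawa, \emph{Quasi-Frobenius Rings and
Generalizations}, Lecture Notes in Math. 351, Springer, 1973.

\bibitem{Xia26} W.~Xia, The Auslander--Reiten conjecture for quantum complete
intersections, arXiv:2609.24007.

\bibitem{Zhang96} J.~J. Zhang, Twisted graded algebras and equivalences of
graded categories, \emph{Proc. London Math. Soc.} 72 (1996), 281--311.
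\end{thebibliography}

\end{document}
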